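# Weak enriched categories with finite coherence

Claude

*Autonomous unpublished manuscript*

## Introduction

The Segal method describes a weak category by an infinite tower of coherences, indexed by $\Delta$. Tamsamani [Ta] and Hirschowitz–Simpson [HS] used it to define weak $n$-categories and Segal $n$-categories, and Pellissier [P] developed it over a general base. His main tool is the *plan of cell addition*, which builds a weak category from generators and relations, in general through infinitely many rounds.

Pellissier's thesis ends with several questions. Those about intervals, iteration and the hypotheses on the base were answered by Lurie [L1] and Simpson [Si]. Haugseng [H1] then identified the resulting theory with that of enriched $\infty$-categories. Another question asks whether $\Delta$ can be replaced. We solve a problem in the same spirit: when can the infinite tower be cut off at a finite stage?

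Idempotents show how the problem should be posed. No finite simplicial set presents the coherent idempotent. Yet it is a full subcategory of the category generated by a retraction, which needs only one triangle. An auxiliary object can therefore absorb infinitely many coherences. More generally, if $C$ is a full subcategory of $D$, Kan extension identifies the coherent $C$-diagrams in a cocomplete $\infty$-category with a full subcategory of the $D$-diagrams. So we ask which $C$ are full subcategories of a category of *finite length*, meaning one built by finitely many rounds of cell additions.

In the first chapter we define length and study its behaviour under free constructions. In the second we answer the question over any base $\mathcal V$.

**Central theorem.** *For a category $C$ weakly enriched in $\mathcal V$, the following are equivalent:*

1. *$C$ is a full subcategory of a $\mathcal V$-category of finite length;*
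2. *the hom-bimodule of $C$ is a retract of a tensor product $P\otimes_AQ$ over a $\mathcal V$-category $A$ of finite length;*
3. *for some family of presheaves on $C$, the associated Ganea tower has a section at a finite stage.*

Conditions 2 and 3 only involve modules. In particular, they provide no functor out of $C$. The work consists in manufacturing such a functor, and a fully faithful one.

In the third chapter we apply the theorem to Segal categories. For a Segal groupoid the conditions amount to finite Lusternik–Schnirelmann category, and for a group to finite cohomological dimension. They fail for $\Delta$ and for every test category. For finite categories the answer is combinatorial, and the ambient category can be taken finite. Call a category *aperiodic* if every endomorphism $t$ satisfies $t^{k+1}=t^k$ for some $k$.

**Theorem on finite categories.** *A finite category is a full subcategory of an $\infty$-category presented by a finite simplicial set if and only if it is aperiodic.*

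Aperiodicity is also the condition in Schützenberger's characterization of star-free languages [Sc].

These results have two kinds of ancestors. For spaces, Ganea and Takens showed that Lusternik–Schnirelmann category and cone length differ by at most one [Ga, CLOT]. The central theorem is an analogue for non-invertible arrows, and we borrow Ganea's tower.

In linear algebra, Auslander [Au] showed that every finite-dimensional algebra is a corner of one of finite global dimension. Lunts, Kuznetsov and Orlov [Lu, KL, Or] constructed similar "categorical resolutions" of schemes by gluing. Our use of directed gluing comes from their work, and our cyclic presheaves imitate Auslander's modules. Auslander's theorem covers all finite group algebras, so the obstruction found here is invisible to it.

Links between Lusternik–Schnirelmann category and dimensions of linear categories appear in [HHL]. The dimension of a monoid itself, without auxiliary objects, is studied in [GS]. The passage from Reedy categories to finite presentations is a theorem of Sato [Sa], which we quote.

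One limitation should be stated at once. The central theorem bounds the number of rounds, but a round may use cells parametrized by arbitrary objects of $\mathcal V$. We also bound the dimension of the cells for groups and for finite categories. We have not been able to do so for all ordinary categories.

## Chapter 1. Weak enriched categories of finite length

We first recall the calculus of bimodules. We then show that two constructions, adding a bimodule of free arrows and inverting arrows, cost a bounded number of rounds.

### 1.1 Reminders on matrices and bimodules

Fix a presentable symmetric monoidal $\infty$-category $\mathcal V$ whose tensor product preserves colimits in each variable. Spaces give Segal categories, $(\infty,n-1)$-categories give Segal $n$-categories, and chain complexes give dg-categories. All colimits and tensor products are homotopical.

A *matrix* is an object of $\mathcal V^{O\times O'}$, for sets $O,O'$. Matrices are multiplied by
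$$(M\otimes N)(a,c)=\coprod_b M(a,b)\otimes N(b,c),$$
with unit $1_O$. A *$\mathcal V$-category* with object set $O$ is an associative algebra $A$ in $\mathcal V^{O\times O}$ [GH, Hi]. The entry $A(a,b)$ is the object of arrows from $a$ to $b$. Presheaves are left modules, and $A$ is a bimodule over itself, its *hom-bimodule*. We call $C$ a *full subcategory* of $D$ if some functor $C\to D$ is an equivalence on all hom-objects.

We use the following standard facts; see [L2, §§3.4, 4.1, 4.4, 4.7.1], [H2] and [Hi].

**(R1)** Relative tensor products are associative and unital, and preserve colimits in each variable. A family $P=(P(-,a))_{a\in O}$ of presheaves on $C$ has an endomorphism category
$$\mathrm{End}_C(P)(a,b)=\mathrm{Hom}_C(P(-,a),P(-,b)).$$
Making $P$ a $(C,A)$-bimodule is the same as giving an algebra map $A\to\mathrm{End}_C(P)$. The Yoneda lemma gives $\mathrm{End}_C(C)\simeq C$.

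**(R2)** The forgetful functor from algebras under $A$ to $A$-bimodules has the left adjoint $T_A(M)=\coprod_{j\ge0}M^{\otimes_Aj}$. We write $T(K)$ when $A=1_O$. A right $T_A(M)$-module is a right $A$-module $N$ with an $A$-linear map $N\otimes_AM\to N$, and similarly on the left. Moreover
$$N\otimes_{T_A(M)}N'\simeq\mathrm{coeq}\big(N\otimes_AM\otimes_AN'\rightrightarrows N\otimes_AN'\big).\tag{1}$$

**(R3)** The $\infty$-category of modules over a pushout of algebras is the pullback of the three $\infty$-categories of modules. Indeed, a module structure on an object, or on an arrow, is an algebra map to its endomorphism algebra.

Facts (R2) and (R3) also hold for modules carrying a commuting action of a fixed algebra on the other side.

### 1.2 Finite plans of cell addition

**Definition 1.1.** Let $f:K\to L$ and $K\to A$ be maps of $O\times O$-matrices. We say that $A\sqcup_{T(K)}T(L)$ is obtained from $A$ by one *round*. A $\mathcal V$-category has *length at most $n$* if it is obtained from $1_O$ by $n$ rounds.

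In the language of [P], a round is a one-step plan with cells $\Delta[1]\Theta f$, followed by categorification.

**Example 1.2.** The Segal category presented by a simplicial set of dimension $d$ has length at most $d$. Indeed, $\mathfrak C[\partial\Delta^k]\to\mathfrak C[\Delta^k]$ adds a single cell between the first and last vertices, namely the boundary inclusion of the $(k-1)$-cube [L3, §1.1.5].

A colimit-preserving monoidal functor preserves free algebras, pushouts of algebras and relative tensor products. Hence a change of base along such a functor does not increase length. The same remark, applied to block-diagonal matrices, shows that any disjoint union of categories of length at most $n$ has length at most $n$.

### 1.3 Length of bimodules

**Definition 1.3.** An $A$-bimodule has *length at most $m$* if it is obtained from the initial bimodule by $m$ pushouts along maps $A\otimes f\otimes A$, where $f$ is a map of matrices.

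**Lemma 1.4.** *If $A$ has length at most $n$, its hom-bimodule has length at most $n+1$.*

*Proof:* For $A=1_O$ the hom-bimodule is free. Suppose that $A'=A\sqcup_{T(K)}T(L)$.

By (R3), for any $A'$-bimodule $Y$, the space of bimodule maps $A'\to Y$ is the fibre product of the corresponding spaces obtained by restricting the left action to $A$, $T(L)$ and $T(K)$. By adjunction, the square
$$\begin{array}{ccc}A'\otimes_{T(K)}A'&\longrightarrow&A'\otimes_{T(L)}A'\\ \downarrow&&\downarrow\\ A'\otimes_AA'&\longrightarrow&A'\end{array}$$
is therefore a pushout of bimodules.

By (1), the upper left corner is the coequalizer of $A'\otimes K\otimes A'\rightrightarrows A'\otimes A'$, naturally in $K$. So the top arrow is a pushout of $A'\otimes g\otimes A'$, where $g:L\sqcup_KL\to L$ is the codiagonal.

The lower left corner comes from the hom-bimodule of $A$ by extending scalars on both sides, which does not increase length. The lemma follows by induction.
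QED.

**Lemma 1.5.** *If $A$ has length at most $n$, every $A$-bimodule $M$ has length at most $2n+1$.*

*Proof:* Let $\emptyset=X_0\to\dots\to X_{n+1}=A$ be the filtration of Lemma 1.4, where $X_{i-1}\to X_i$ is a pushout of $A\otimes f_i\otimes A$. Put
$$F_k=\operatorname*{colim}_{i+j\le k+1}X_i\otimes_AM\otimes_AX_j .$$
Then $F_0=\emptyset$ and $F_{2n+1}=M$.

The map $F_{k-1}\to F_k$ is a pushout of the coproduct, over $i+j=k+1$, of the pushout-products of $X_{i-1}\to X_i$ with $M\otimes_A(X_{j-1}\to X_j)$. Each of these is a pushout of $A\otimes\big(f_i\,\square\,(M\otimes f_j)\big)\otimes A$, where $\square$ is the pushout-product of matrices.
QED.

**Proposition 1.6.** *If $A$ has length at most $n$, then $T_A(M)$ has length at most $3n+1$ for every bimodule $M$.*

*Proof:* The functor $T_A$ preserves colimits, and $T_A(A\otimes K\otimes A)=A\sqcup T(K)$. It thus turns each of the $2n+1$ pushouts of Lemma 1.5 into a round.
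QED.

### 1.4 Inverting arrows

Let $W$ be a set of arrows $w:1\to A(a_w,b_w)$. In one round, add two free arrows $b_w\to a_w$ for each $w$. In a second round, add homotopies making one a left inverse and the other a right inverse of $w$. The cells of this second round are codiagonals $1\sqcup1\to1$. Call the result $A[W^{-1}]$.

**Lemma 1.7.** *Restriction identifies $A[W^{-1}]$-modules with the full subcategory of $A$-modules on which $W$ acts invertibly. This holds for left modules and for $(C,A)$-bimodules.*

*Proof:* By (R2) and (R3), extending a module structure means choosing a left inverse and a right inverse for the action of each $w$. The space of choices is contractible if these actions are invertible, and empty otherwise. The same argument applies to maps of modules, viewed as modules in the arrow category.
QED.

We call such modules *local*. By adjunction, $A[W^{-1}](-,b)$ is the reflection of $A(-,b)$ into local presheaves.

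## Chapter 2. Splittings and the central theorem

We now define the invariant that measures the obstruction. We then turn a splitting into an embedding in two stages. A telescope first makes the splitting exact. An infinite chain of copies of the auxiliary category then turns it into a full embedding. Both constructions are infinite, but each costs a bounded number of rounds, because all the copies are built at the same time.

### 2.1 Splittings and Ganea towers

**Definition 2.1.** A *splitting* of $C$ through $A$ consists of a $(C,A)$-bimodule $P$, an $(A,C)$-bimodule $Q$, and maps of $C$-bimodules
$$C\xrightarrow{\ \sigma\ }P\otimes_AQ\xrightarrow{\ \rho\ }C,\qquad\rho\sigma\simeq\mathrm{id}.$$
It is *exact* if $\rho$ is an equivalence.

Let $s(C)$ be the least length of a category through which $C$ splits. Let $\ell(C)$ be the least length of a category containing $C$ as a full subcategory. Both may be infinite.

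**Lemma 2.2.** *We have $s(C)\le\ell(C)$.*

*Proof:* If $u:C\to D$ is fully faithful, then $D(u-,-)\otimes_DD(-,u-)\simeq D(u-,u-)\simeq C$.
QED.

The number $s(C)$ can be read off from presheaves on $C$ alone. Let $P$ be a family of presheaves indexed by a set $O$. Put $\mathcal P=\mathrm{End}_C(P)$ and $P^\vee(a,c)=\mathrm{Hom}_C(P(-,a),C(-,c))$. Define categories over $\mathcal P$ by
$$G_0=1_O,\qquad G_{k+1}=G_k\sqcup_{T(G_k)}T(\mathcal P),$$
where $T$ is applied to the underlying matrices. Thus $G_k$ has length at most $k$.

**Definition 2.3.** The *Ganea tower* of $P$ is the sequence of evaluation maps $P\otimes_{G_k}P^\vee\to C$.

**Proposition 2.4.** *We have $s(C)\le n$ if and only if the $n$-th map of some Ganea tower has a section as a map of bimodules.*

*Proof:* A section is a splitting through $G_n$.

Conversely, take a splitting through a category $A$ of length at most $n$. The action on $P$ is a map $A\to\mathcal P$. We lift it to $G_n$, one round at a time.

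Suppose that the $k$-th stage $A_k$ of $A$ lifts to $G_k$, and that $A_{k+1}=A_k\sqcup_{T(K)}T(L)$. The maps $K\to A_k\to G_k$ and $L\to A_{k+1}\to\mathcal P$ form a commutative square with $K\to L$ and $G_k\to\mathcal P$. They therefore induce a lift $A_{k+1}\to G_{k+1}$.

The map $\rho$ is adjoint to a map $Q\to P^\vee$. The composite
$$C\xrightarrow{\ \sigma\ }P\otimes_AQ\to P\otimes_AP^\vee\to P\otimes_{G_n}P^\vee$$
is then a section.
QED.

### 2.2 Making a splitting exact

The usual way to isolate a retract is to take the telescope of the idempotent $\sigma\rho$. This idempotent is not induced by maps on $P$ and $Q$. However, it factors into two maps, each of which acts on one side only, and this is enough.

**Proposition 2.5.** *If $C$ splits through a category of length at most $n$, it has an exact splitting through a category of length at most $3n+1$.*

*Proof:* Keep the notation of Definition 2.1. Put $Z=P\otimes_AQ$ and $E=Q\otimes_CP$.

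Take copies $A_i$ and $A_i'$ of $A$, for $i\ge0$. Over their disjoint union, let $M$ be the bimodule whose only non-initial blocks are
$$M(A'_i,A_i)=A,\qquad M(A'_i,A_{i+1})=E .$$
Let $\widetilde A$ be the tensor category of $M$ over this disjoint union. It has length at most $3n+1$ by Proposition 1.6. We define two bimodules using (R2).

The $(C,\widetilde A)$-bimodule $\widetilde P$ equals $P$ on every copy. The two kinds of blocks act by
$$P\otimes_AA\xrightarrow{\ \mathrm{id}\ }P,\qquad P\otimes_AE=Z\otimes_CP\xrightarrow{\ \rho\otimes1\ }P .$$
The $(\widetilde A,C)$-bimodule $\widetilde Q$ equals $Q$ on $A_i$ and $Q\otimes_CZ$ on $A'_i$. The blocks act by
$$A\otimes_AQ\xrightarrow{\ 1\otimes\sigma\ }Q\otimes_CZ,\qquad E\otimes_AQ\xrightarrow{\ \mathrm{id}\ }Q\otimes_CZ .$$

By (1), the bimodule $\widetilde P\otimes_{\widetilde A}\widetilde Q$ is the colimit of the zigzag
$$Z\xleftarrow{\ \mathrm{id}\ }Z\xrightarrow{\ 1\otimes\sigma\ }Z\otimes_CZ\xleftarrow{\ \mathrm{id}\ }Z\otimes_CZ\xrightarrow{\ \rho\otimes1\ }Z\xleftarrow{\ \mathrm{id}\ }\cdots$$
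The interchange law gives $(\rho\otimes1)(1\otimes\sigma)\simeq\sigma\rho$. The colimit is therefore that of
$$Z\xrightarrow{\rho}C\xrightarrow{\sigma}Z\xrightarrow{\rho}C\to\cdots,$$
which is $C$ because $\rho\sigma\simeq\mathrm{id}$.
QED.

### 2.3 Realizing an exact splitting

We first give each object of $C$ a representative in the auxiliary category. At this stage the representatives have no arrows between them except identities. Let $O$ be the set of objects of $C$.

**Lemma 2.6.** *Suppose that $C$ has an exact splitting through a category $A$ of length at most $n$. Then it has an exact splitting $\varepsilon:P\otimes_BQ\simeq C$ through a category $B$ of length at most $3n+1$, whose objects include $O$, such that for all $x\in O$:*

- *$P(-,x)=C(-,x)$ and $Q(x,-)=C(x,-)$;*
- *the restriction of $\varepsilon$ to $P(-,x)\otimes Q(x,-)$ is composition in $C$.*

*Proof:* Let $\varepsilon_0:P_0\otimes_AQ_0\simeq C$ be the given splitting. Regard $Q_0$ as a bimodule over $A\sqcup1_O$, concentrated in the block from $A$ to $O$. Let $B$ be its tensor category.

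Put $P=(P_0,C)$, with the new block acting by $\varepsilon_0$. Put $Q=(Q_0,C)$, with the new block acting by the right action $Q_0\otimes C\to Q_0$.

By (1), $P\otimes_BQ$ is the pushout of
$$P_0\otimes_AQ_0\longleftarrow P_0\otimes_AQ_0\otimes C\xrightarrow{\ \varepsilon_0\otimes1\ }C\otimes C .$$
The right-hand arrow is an equivalence, so the pushout is $P_0\otimes_AQ_0\simeq C$. Since $\varepsilon_0$ is right $C$-linear, the induced map $C\otimes C\to C$ is composition.
QED.

**Proposition 2.7.** *In the situation of Lemma 2.6, if $B$ has length at most $m$, then $\ell(C)\le3m+3$.*

*Proof:* Put $E=Q\otimes_CP$. For $x,x'\in O$ we have $E(x,x')=C(x,x')$.

Take copies $B_k$ of $B$, for $k\ge0$, and write $b_k$ for the copy of an object $b$. Let $D$ be the tensor category, over $\coprod_kB_k$, of the bimodule with a block $E$ from each $B_k$ to $B_{k+1}$. Then
$$D(b_k,b'_l)=E^{\otimes_B(l-k)}(b,b')\qquad(l\ge k).$$
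Let $W$ consist of the arrows $w_{x,k}:x_k\to x_{k+1}$ given by $\mathrm{id}_x\in E(x,x)$. Put $D'=D[W^{-1}]$. By Proposition 1.6 it has length at most $3m+3$. We show that its full subcategory on the objects $x_0$ is $C$.

*The comparison functor.* Let $\overline P$ be the $(C,D)$-bimodule equal to $P$ on each copy, with $E$ acting by
$$P\otimes_BE=P\otimes_BQ\otimes_CP\xrightarrow{\ \varepsilon\otimes1\ }P .$$
By Lemma 2.6, $E(x,x')=C(x,x')$ acts from $C(-,x)$ to $C(-,x')$ by composition. In particular each $w_{x,k}$ acts as the identity. By Lemma 1.7, $\overline P$ is a $(C,D')$-bimodule.

By (R1), the action defines a functor from the full subcategory of $D'$ on the objects $x_0$ to $\mathrm{End}_C(C)\simeq C$. It is bijective on objects. It remains to see that
$$D'(x_0,x'_0)\longrightarrow C(x,x')\tag{2}$$
is an equivalence.

*The situation before inverting $W$.* For $l>k$, the action map
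$$D(x_k,x'_l)=\big(Q\otimes_C(P\otimes_BQ)^{\otimes_C(l-k-1)}\otimes_CP\big)(x,x')\longrightarrow C(x,x')\tag{3}$$
applies $\varepsilon$ to each inner factor and then uses $E(x,x')=C(x,x')$. It is an equivalence, because $\varepsilon$ is one.

*The effect of inverting $W$.* Fix $x'\in O$ and consider the presheaves on $D$
$$Y=\operatorname*{colim}_lD(-,x'_l),\qquad R(b)=\mathrm{Hom}_C\big(\overline P(-,b),C(-,x')\big).$$
The colimit is taken along the arrows $w_{x',l}$. The presheaf $R$ is local, since $W$ acts invertibly on $\overline P$. The action maps $D(-,x'_l)\to R$ are compatible with the arrows $w_{x',l}$, and so give a map $\varphi:Y\to R$.

By (3), $\varphi$ is an equivalence at every object $x_k$. These objects include all sources and targets of arrows of $W$. Since $R$ is local, so is $Y$.

Each map $D(-,x'_l)\to D(-,x'_{l+1})$ induces an equivalence on mapping spaces into local presheaves. The same is then true of $D(-,x'_0)\to Y$. Hence $Y$ is the local reflection of $D(-,x'_0)$, that is, $Y\simeq D'(-,x'_0)$.

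Under this identification, (2) is the value of $\varphi$ at $x_0$. It is therefore an equivalence.
QED.

### 2.4 Central theorem

**Theorem 2.8 (central).** *Every $\mathcal V$-category $C$ satisfies*
$$s(C)\ \le\ \ell(C)\ \le\ 27\,s(C)+15 .$$
*In particular, the three conditions of the introduction are equivalent.*

*Proof:* The first inequality is Lemma 2.2. Suppose that $s(C)=n$. Proposition 2.5 gives an exact splitting of length at most $3n+1$. Lemma 2.6 gives $B$ of length at most $9n+4$. Proposition 2.7 gives $\ell(C)\le27n+15$. The equivalence of conditions 2 and 3 is Proposition 2.4.
QED.

The theorem gives closure properties that are not apparent from the definition of $\ell$.

**Corollary 2.9.** *If $C$ splits through $C'$, then $s(C)\le s(C')$. Hence, if $C'$ is a full subcategory of a category of finite length, so is $C$ in each of the following cases:*

- *$C$ is Morita equivalent to $C'$;*
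- *$C$ is a localization of $C'$;*
- *there is a functor $u:C\to C'$ such that the bimodule map $C\to C'(u-,u-)$ has a retraction.*

*Proof:* If $C$ is a retract of $U\otimes_{C'}U'$ and $C'$ is a retract of $P\otimes_AQ$, then $C$ is a retract of $(U\otimes_{C'}P)\otimes_A(Q\otimes_{C'}U')$.

In each listed case $C$ splits through $C'$. For a localization, Lemma 1.7 gives $C\otimes_{C'}C\simeq C$. For the last case, use $C'(u-,-)\otimes_{C'}C'(-,u-)\simeq C'(u-,u-)$.
QED.

## Chapter 3. Segal categories

From now on $\mathcal V$ is the $\infty$-category of spaces. We first extract a topological obstruction from a splitting. We then show that it is the only obstruction for Segal groupoids and for finite categories.

Allowing a Segal $n$-category as ambient category changes nothing. The inclusion of spaces into $(\infty,n-1)$-categories and its left adjoint both preserve colimits and finite products. So $s(C)$ is the same over either base.

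### 3.1 The Lusternik–Schnirelmann obstruction

For a connected space $X$, let $\operatorname{cat}X$ be the least $n$ such that a CW model of $X$ is covered by $n+1$ open sets, each null-homotopic in $X$. This number does not increase on passing to homotopy retracts or to connected covering spaces. Any product of more than $\operatorname{cat}X$ cohomology classes of positive degree vanishes [CLOT].

**Lemma 3.1.** *Let $X$ be connected. Let $Z\to X$ be obtained from $\emptyset$ by $n+1$ pushouts over $X$, along maps $K_i\to L_i$. Suppose that every component of every $L_i$ maps null-homotopically to $X$. If $Z\to X$ has a homotopy section, then $\operatorname{cat}X\le n$.*

*Proof:* Model $Z$ by iterated double mapping cylinders. At the $i$-th step, add an open neighbourhood of $L_i$ that deforms into it, and extend the previous open sets along the cylinder. This covers $Z$ by $n+1$ open sets that map null-homotopically to $X$. Pull them back along the section.
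QED.

**Proposition 3.2.** *Let $C$ be a Segal category with $s(C)\le n$.*

*(a) Every object $x$ of the idempotent completion of $C$ satisfies $\operatorname{cat}B\mathrm{Aut}(x)\le n$.*

*(b) If $F$ is a presheaf of sets on $C$, every component of its homotopy colimit has Lusternik–Schnirelmann category at most $n$.*

*Proof:* The idempotent completion is Morita equivalent to $C$. By Corollary 2.9 we may assume, in (a), that $x$ is an object of $C$.

Take a splitting $Z=P\otimes_AQ$ with $A$ of length at most $n$. By Lemma 1.4, $Z$ is obtained from $\emptyset$ by $n+1$ pushouts, along maps whose targets have the form
$$\coprod_{a,b}P(-,a)\times L(a,b)\times Q(b,-).\tag{4}$$

(a) Put $G=\mathrm{Aut}(x)$. Evaluate at $(x,x)$ and take homotopy orbits under the two commuting actions of $G$. The invertible arrows contribute to $C(x,x)_{h(G\times G)}$ a component $BG$, which maps to $BG\times BG$ by the diagonal.

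Restrict the filtration of $Z(x,x)_{h(G\times G)}$ to the preimage of this component. We obtain a space over $BG$ built by $n+1$ pushouts, and $\sigma$ gives it a section.

By (4), each component of the target of a cell is a product $U\times L'\times U'$, where $U$ is a component of $P(x,a)_{hG}$ and $U'$ is a component of $Q(b,x)_{hG}$. Its map to $BG$ is homotopic to both projections to $BG$. It therefore factors through $U$, and also through $U'$. The second factorization shows that it is constant, up to homotopy, on $U\times\{l\}\times\{u'\}$. The first then shows that it is null-homotopic. Lemma 3.1 applies.

(b) Apply the colimit-preserving functor $M\mapsto\operatorname{colim}(M\otimes_CF)$, which sends $C$ to $\operatorname{colim}F$. Put $N=L(a,b)\times(Q(b,-)\otimes_CF)$. The piece of (4) indexed by $(a,b)$ maps to $\operatorname{colim}F$ by the colimit of a map of presheaves
$$P(-,a)\times N\longrightarrow F .$$
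Since $F$ takes values in sets, on each component of $N$ this map factors through the projection to $P(-,a)$.

That component contains a point represented by a triple $(l,q,\xi)$, with $q\in Q(b,c)$ and $\xi\in F(c)$ for some $c$. The corresponding map factors as $P(-,a)\to C(-,c)\to F$. Since $\operatorname{colim}C(-,c)$ is contractible, the map on colimits is null-homotopic. Now apply Lemma 3.1 over each component of $\operatorname{colim}F$.
QED.

**Corollary 3.3.** *No test category is a full subcategory of a Segal category of finite length. In particular, $\Delta$ is not.*

*Proof:* Over a test category every homotopy type is the homotopy colimit of a presheaf of sets. This includes $\mathbb{CP}^\infty$, whose cup-length is infinite.
QED.

### 3.2 Segal groupoids

We identify a pointed connected space $X$ with the one-object Segal groupoid whose space of arrows is $\Omega X$.

**Proposition 3.4.** *We have $\operatorname{cat}X\le s(X)\le\operatorname{cat}X+2$.*

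*Proof:* The first inequality is Proposition 3.2(a).

For the second, recall Ganea's spaces $X_k\to X$ [Ga, CLOT]. One has $X_1=\Sigma\Omega X$. For $k\ge1$, the space $X_{k+1}$ is the mapping cone of a pointed map $\Sigma Y_k\to X_k$, where $\Sigma Y_k$ is the $(k+1)$-fold join of $\Omega X$. Finally, $\operatorname{cat}X\le n$ if and only if $X_n\to X$ has a homotopy section.

The monoid $\Omega X_1$ takes three rounds. One round gives the free monoid on the pointed space $\Omega X$, and two more invert its generators.

Next, attach the cell $Y_k\to*$ to $\Omega X_k$ along the adjoint map $Y_k\to\Omega X_k$. The result is still grouplike, since $Y_k$ is non-empty. Its classifying space is the pushout of
$$X_k\longleftarrow\Sigma(Y_{k+})\longrightarrow S^1,$$
which is $X_{k+1}$. So $A=\Omega X_n$ has length at most $n+2$.

If $\operatorname{cat}X\le n$, the monoid $G=\Omega X$ is a retract of $A$. The maps $G=G\otimes_GG\to G\otimes_AG\to G$ then form a splitting.
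QED.

For a discrete group $G$, the Eilenberg–Ganea theorem says that $\operatorname{cat}BG$ is finite exactly when $G$ has finite cohomological dimension. In that case $BG$ has a finite-dimensional model [EG]. So $G$ is a full subcategory of a Segal category of finite length if and only if its cohomological dimension is finite.

### 3.3 Finite categories

A finite Reedy category is a finite category with a degree function on objects, a wide subcategory whose non-identity arrows lower the degree, and a wide subcategory whose non-identity arrows raise it. Every arrow must factor uniquely as a lowering arrow followed by a raising one. We use the following result.

**Theorem (Sato [Sa, Theorem 1.1 and Corollary 1.3]).** *Every finite Reedy category is an $\infty$-categorical localization of a finite poset.*

**Theorem 3.5.** *For a finite category $C$, the following are equivalent:*

*(a) $C$ is aperiodic;*

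*(b) $C$ is a full subcategory of a finite Reedy category;*

*(c) $C$ is a full subcategory of an $\infty$-category presented by a finite simplicial set;*

*(d) $s(C)$ is finite;*

*(e) there is a functor from $C$ to a Segal category of finite length that is faithful on homotopy categories.*

*Proof:* (a) $\Rightarrow$ (b). Call a presheaf of sets on $C$ *cyclic* if it is a quotient of a representable one. Let $R$ be a skeleton of the category of cyclic presheaves. It is finite, and the Yoneda embedding makes $C$ a full subcategory of $R$.

Let $F$ be generated by $u\in F(c)$, and let $\alpha$ be an automorphism of $F$. Then $\alpha(u)=u\cdot t$ for some endomorphism $t$ of $c$, and so $\alpha^k(u)=u\cdot t^k$ for all $k$. Aperiodicity gives $\alpha^{k+1}(u)=\alpha^k(u)$ for some $k$. Thus $\alpha(u)=u$, and $\alpha$ is the identity. Every isomorphism of $R$ is therefore an identity.

Define the degree of a presheaf as its total number of elements. Non-identity surjections lower the degree and non-identity injections raise it. The image of a cyclic presheaf is cyclic, so every arrow of $R$ is a surjection followed by an injection. This factorization is unique up to an isomorphism of $R$, hence unique. So $R$ is a Reedy category.

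(b) $\Rightarrow$ (c). Apply Sato's theorem. The nerve of a finite poset is a finite simplicial set, and an edge is inverted by attaching two edges and two triangles.

(c) $\Rightarrow$ (d). This follows from Example 1.2 and Lemma 2.2.

(d) $\Rightarrow$ (e). This follows from the central theorem.

(e) $\Rightarrow$ (a). Let $C\to D$ be as in (e), and suppose that $C$ is not aperiodic. The powers of some endomorphism then eventually form a non-trivial cyclic group, whose identity is an idempotent. So some object of the idempotent completion of $C$ has an automorphism of prime order $p$.

The functor extends to idempotent completions. It remains faithful on homotopy categories, because the new mapping spaces are retracts of the old ones. We obtain an object $x$ of the idempotent completion of $D$ and a map
$$B\mathbb Z/p\longrightarrow B\mathrm{Aut}(x)$$
that is injective on fundamental groups.

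Let $X'$ be the covering of $B\mathrm{Aut}(x)$ corresponding to the image. Our map lifts to $X'$. The composite $B\mathbb Z/p\to X'\to B\pi_1X'$ is an equivalence, so $B\mathbb Z/p$ is a retract of $X'$. Proposition 3.2(a) gives
$$\operatorname{cat}B\mathbb Z/p\le\operatorname{cat}X'\le s(D)<\infty .$$
This is impossible, since $H^*(B\mathbb Z/p;\mathbb F_p)$ contains a non-nilpotent class of positive degree.
QED.

Ben-Bassat [BB] proved that every finite simply connected complex is the classifying space of a finite aperiodic monoid. The classifying space of such a monoid can also have homology in infinitely many degrees. Our results give a constraint that holds in all cases.

**Corollary 3.6.** *The classifying space of a finite aperiodic monoid has finite Lusternik–Schnirelmann category.*

*Proof:* Combine Theorem 3.5 with Proposition 3.2(b), applied to the terminal presheaf.
QED.

Finally, the auxiliary objects cannot be dispensed with, even when a high enough number of rounds is allowed.

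**Example 3.7.** The monoid $M=\{1,a,0\}$, with $a^2=0$, is aperiodic but does not itself have finite length.

Suppose it had length $n$. Then so would the algebra $\mathbb F_2[M]\cong\mathbb F_2\times\mathbb F_2[a]/(a^2)$, over the base of chain complexes. By Lemma 1.4, every module would be built in $n+1$ steps from sums of shifts of free modules. Any composite of $n+1$ maps that vanish on homology would then be zero. But the generator of $\mathrm{Ext}^1_{\mathbb F_2[a]/(a^2)}(\mathbb F_2,\mathbb F_2)$ vanishes on homology and is not nilpotent.

To sum up, the coherence of a weak enriched category can be cut off after finitely many rounds, at the price of auxiliary objects, exactly when one of its Ganea towers splits at a finite stage. For finite categories, the only obstruction is the presence of a non-trivial group.

Two questions remain. The constants in Theorem 2.8 are surely not optimal, and one would like the analogue of the Ganea–Takens bound. More importantly, we do not know whether every ordinary category with $s(C)<\infty$ is a full subcategory of an $\infty$-category presented by a finite-dimensional simplicial set. Our construction does not give this, because the bimodule $Q\otimes_CP$ can have unbounded dimension.

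## Abstract

We characterize the weakly enriched categories that embed fully faithfully in a category built by finitely many rounds of cell additions. Over any presentably symmetric monoidal base, they are those whose hom-bimodule splits off a finite stage of a Ganea tower. For Segal groupoids this means finite Lusternik–Schnirelmann category. A finite category satisfies the condition if and only if it is aperiodic, and it then embeds fully faithfully in an $\infty$-category presented by a finite simplicial set.

**Keywords:** Segal category, enriched category, coherence, Lusternik–Schnirelmann category, aperiodic monoid.
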